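# Bounded diameter arboricity: one extra forest suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph of arboricity at most $k$ decomposes into $k+1$ forests whose components have diameter $O(k)$. This proves the main conjecture of Merker and Postle, with a diameter that is optimal up to a constant factor. We also prove their conjecture that the union of a forest and a forest of bounded diameter decomposes into two forests of bounded diameter. Their conjectures on fractional arboricity and on planar graphs of girth five follow.

## 1. Introduction

Graphs are finite and loopless. They may have parallel edges unless called simple. A *decomposition* is a partition of the edge set, and the *diameter* of a forest is the largest diameter of its components. Write $e(Y)$ for the number of edges inside a vertex set $Y$. The *fractional arboricity* is
$$\gamma(G)=\max_{|Y|\ge2}\frac{e(Y)}{|Y|-1}.$$
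By Nash-Williams' theorem [10], $G$ decomposes into $k$ forests, that is, has *arboricity* at most $k$, if and only if $\gamma(G)\le k$.

### Previous results

Merker and Postle [7] made four conjectures about simple graphs.

- **A.** Graphs of arboricity at most $k$ decompose into $k+1$ forests of diameter bounded in terms of $k$.
- **B.** The union of a forest and a forest of diameter at most $d$ decomposes into two forests of diameter bounded in terms of $d$.
- **C.** For $\varepsilon>0$, graphs with $\gamma(G)\le k-\varepsilon$ decompose into $k$ forests of diameter bounded in terms of $k$ and $\varepsilon$.
- **D.** Planar graphs of girth at least five decompose into two forests of bounded diameter.

They proved A for $k\le3$ and B for $d\le2$, in both cases with diameter 18. For general $k$ they showed that $\lceil 4k/3\rceil$ forests suffice in A and that $k$ forests do not. To our knowledge, $\lceil 4k/3\rceil$ has remained the best bound depending on $k$ alone.

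Other bounds involve the maximum degree $\Delta$ or the number of vertices $n$. Alon, McDiarmid and Reed [1] decomposed simple graphs of arboricity $k$ into $k+O(\log\Delta)$ star forests. Harris, Su and Vu [4] improved this to $k+O(\log k+\sqrt{\log\Delta})$. For multigraphs they obtained $k+\lceil\varepsilon k\rceil$ forests of diameter $O(\varepsilon^{-1}\log n)$. They reduced the diameter to $O(1/\varepsilon)$ when $k=\Omega(\min\{\varepsilon^{-1}\log n,\ \varepsilon^{-2}\log\Delta\})$, and showed that this order is optimal for multigraphs.

In the settings of C and D, Mies and Moore [8, 9] bounded the components of *one* of the forests.

### New results

We prove all four conjectures.

**Theorem 1.** Let $k\ge1$. Every graph of arboricity at most $k$ decomposes into $k+1$ forests of diameter less than $192(k+1)$. So does every simple graph of maximum average degree at most $2k$.

This determines the trade-off between the number of forests and their diameter, up to a constant factor.

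**Theorem 2.** Let $1\le s\le k$. Every graph of arboricity at most $k$ decomposes into $k+s$ forests of diameter less than $192(\lceil k/s\rceil+1)$. For some simple graph of arboricity at most $k$, every decomposition into $k+s$ forests has a forest of diameter at least $2\lceil k/s\rceil-1$.

**Theorem 3.** Let $r\ge1$. The union of a forest and a forest of diameter at most $2r$ decomposes into two forests of diameter at most
$$2(4r+4)^{2(r+1)(r+2)}.$$
No bound smaller than $2^{r+1}-3$ is valid, even for simple graphs.

**Corollary 4.** Conjectures C and D hold. Moreover, there is an $\eta<1$ such that every 5-edge-connected planar graph has two edge-disjoint $\eta$-thin spanning trees.

Here a spanning tree is *$\eta$-thin* if it contains at most an $\eta$ fraction of every cut. The existence of one such tree was proved in [8].

Sections 2 and 3 are independent of each other and prove the upper bounds. Section 4 proves the lower bounds.

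## 2. One extra forest

We use the quasi-kernel theorem of Chvátal and Lovász [2]: *every digraph has an independent set $R$ such that every vertex has a directed path of length at most two to $R$.*

We construct the forests one at a time. The roots of each forest will be far apart along directed paths, which leaves enough possible roots for the later forests. Step 2 below adapts Lovász's proof [6] of Edmonds' branching theorem.

Put $K=k+1$. Under either hypothesis of Theorem 1:

- $G$ has an orientation with all outdegrees at most $K-1$;
- $e(Y)\le K(|Y|-1)$ for every nonempty $Y$;
- no two vertices are joined by $K$ edges.

For arboricity at most $k$, these are immediate. In the second case, the orientation exists by Hakimi's theorem [3], and $e(Y)\le\min\{k|Y|,\binom{|Y|}2\}\le K(|Y|-1)$. Fix such an orientation.

### The invariants

We colour the edges with $1,\dots,K$ in $K$ rounds. After $t$ rounds, put $m=K-t$. At this point we have the following data.

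- Colours $1,\dots,t$ are finished.
- $V(G)$ is partitioned into sets called *nodes*. For each $i>t$, the edges of colour $i$ consist of one spanning tree on each node.
- The uncoloured edges form a loopless digraph $D$ on the nodes.
- There are sets of nodes $M_1,\dots,M_t$, which record earlier roots.

The *weight* $w(v)$ of a node $v$ is its number of vertices. Its *slack* is $u(v)=m-d_D^+(v)$. Let $\sigma(v)$ be the number of sets $M_i$ containing $v$. Extend $w,u,\sigma$ to sets of nodes and to paths by summing over nodes. For a set $Y$ of nodes, $|Y|$ is its number of nodes.

We maintain four invariants.

- **(I1)** $u(v)\ge0$ for all $v$, and $e_D(Y)\le m(|Y|-1)$ for all nonempty $Y$.
- **(I2)** No strongly connected set of two nodes spans $m$ arcs.
- **(I3)** $w(v)\le3(u(v)+\sigma(v))-2$ for all $v$.
- **(I4)** A directed path of weight at most $9K$ contains at most one node of each $M_i$.

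They hold for $t=0$ with singleton nodes. Since $u(v)\le m$ and $\sigma(v)\le t$, (I3) gives
$$w(v)<3K.\tag{1}$$
When $t=K$, (I1) says that every edge is coloured. We now describe round $t+1$, where $m\ge1$.

### Step 1: choosing roots

Form an auxiliary digraph on the nodes of positive slack. It has an arc from $a$ to $b\ne a$ if $D$ has a directed path from $a$ to $b$ of weight at most $9K$. Let $R$ be given by the quasi-kernel theorem.

Then a directed path in $D$ of weight at most $9K$ contains at most one node of $R$. Also, every node of positive slack has a directed path of weight at most $18K$ to $R$.

**Claim 1.** If $D[Y]$ contains a directed path of weight more than $9K$, then $u(Y)-|R\cap Y|>2(m-1)$.

*Proof.* Let $P$ be the shortest initial segment of that path with weight more than $9K$. It contains at most two nodes of each of $M_1,\dots,M_t,R$. By (I3), $u(P)+\sigma(P)>3K$. Hence
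$$u(P)-|R\cap P|>3K-2(t+1)\ge2(m-1).$$
The other nodes of $Y$ contribute nonnegatively, because nodes of $R$ have positive slack. ∎

Let $\delta(v)$ be the least weight of a directed path from $v$ to $R$. We claim that
$$\delta(v)\le21K.\tag{2}$$
The set $Y$ of nodes reachable from $v$ has $u(Y)=m|Y|-e_D(Y)\ge m$. So there is a directed path from $v$ whose last node, and no other, has positive slack. By Claim 1, the part before the last node has weight at most $9K$. By (I4) this part has $\sigma\le t$, so by (I3) its weight is at most $3K$. This proves (2).

### Step 2: growing a branching

A *branching* is a forest in which each component is directed towards a root. Let $F\subseteq D$ be a branching on a set $S$ of *covered* nodes. Let $\rho(Y)$ count its roots in $Y$, and let $\operatorname{out}(Y)$ count the arcs of $D-F$ leaving $Y$. Define
$$f(Y)=m|Y|-|Y\cap S|-e_{D-F}(Y)=\operatorname{out}(Y)+u(Y)-\rho(Y).$$
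The two expressions agree, as one sees by summing outdegrees in $D-F$ over $Y$.

Call $F$ *feasible* if $f(Y)\ge m-1$ for every nonempty $Y$. Call a nonempty set *tight* if equality holds. The function $f$ is submodular. Thus, when $F$ is feasible, the union and intersection of two intersecting tight sets are tight. None of our operations will increase $f$, so tight sets stay tight as long as $F$ stays feasible.

If $Y_0\subseteq Y$ and $D$ has no arc from $Y_0$ to $Y\setminus Y_0$, then
$$f(Y)\ge f(Y_0)+u(Y\setminus Y_0)-\rho(Y\setminus Y_0).\tag{3}$$
The inequality is strict if an arc of $D-F$ leaves $Y$ from $Y\setminus Y_0$. In particular, (3) applies when $Y_0$ is a sink strong component of $D[Y]$, which we call a *sink of $Y$*. Strong connectivity always refers to $D$, including the arcs of $F$.

Start with $S=R$ and no arcs. Throughout this step the root set is $R$, so $u\ge\rho$ at every node.

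The initial branching is feasible. By (3), it suffices to check strongly connected sets $Y$. If $|R\cap Y|\le1$, then (I1) gives $f(Y)\ge m-1$. Otherwise $D[Y]$ contains a directed path between two nodes of $R$, and Claim 1 applies.

Adding to $F$ an arc from an uncovered node to a covered node lowers $f$ by one on exactly the sets that the arc leaves. This preserves feasibility if the arc leaves no tight set.

**Claim 2.** All uncovered nodes of a tight set $Y$ can be covered by adding arcs inside $Y$, preserving feasibility.

*Proof.* Suppose $Y\not\subseteq S$. Let $W\subseteq Y$ be a minimal tight set not contained in $S$. By (I1), $f(W\setminus S)\ge m>f(W)$. By (3), there is therefore an arc $ab$ from $W\setminus S$ to $W\cap S$.

If $ab$ left a tight set $W'$, then $W\cap W'$ would be a smaller tight set containing $a$. So we may add $ab$. Repeat until $Y\subseteq S$. ∎

Process the nodes outside $R$ in nondecreasing order of $\delta$, skipping those already covered. To process $v$, choose an arc $vv'$ with $\delta(v)=w(v)+\delta(v')$. The node $v'$ is already covered.

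- If $vv'$ leaves no tight set, add it and call it *direct*.
- Otherwise, $vv'$ leaves a tight set $Y$. By (3) and its strict form, a sink $Y_0$ of $Y$ is tight and contains $v$. Cover $Y_0$ using Claim 2.

At the end, $F$ is feasible and covers all nodes. Every arc of $F$ that is not direct lies inside a strongly connected tight set.

**Claim 3.** On any directed path of $F$, the tails of the direct arcs have total weight at most $21K$.

*Proof.* Put $\tau=0$ on $R$, and put $\tau(y)=\delta(v)$ if $y$ was covered while processing $v$. Then $\tau\le\delta$, and $\tau$ does not increase along arcs of $F$. A direct arc $vv'$ satisfies
$$\tau(v)=w(v)+\delta(v')\ge w(v)+\tau(v').$$
Now apply (2). ∎

### Step 3: deleting some arcs

From now on, $f(Y)=(m-1)|Y|-e_{D-F}(Y)$, so singletons are tight. The maximal strongly connected tight sets therefore partition the nodes. Call them *blocks*.

A *piece* is a component of $F[C]$ for a block $C$. A piece is *rich* if it has at least two nodes and total slack at least two.

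As long as some arc of $F$ goes from a rich piece to a different block, delete one such arc from $F$ and recompute the blocks. The deleted arc returns to $D-F$, and its tail becomes an *extra root*.

**Claim 4.** Throughout this process, $F$ stays feasible and every extra root lies in a rich piece. Consequently, a block $C$ with $x$ extra roots satisfies
$$u(C)\ge|R\cap C|+2x,\qquad |C|\ge2x.\tag{4}$$

*Proof.* The consequence holds because distinct roots lie in distinct pieces.

Consider the deletion of an arc $ab$. With respect to the old blocks, the pieces are unchanged and the new root $a$ lies in a rich piece. Thus $u(C)\ge\rho(C)$ still holds for every old block $C$.

Suppose feasibility fails. Then some previously tight set $Y$ contains both $a$ and $b$. By adding the old blocks that meet $Y$, we may assume that $Y$ is a union of old blocks. After the deletion, $f(Y)=m-2$.

A sink $Y_0$ of $Y$ is also a union of old blocks, so (3) gives $f(Y_0)\le m-2$. Hence $Y_0$ was tight and contains both $a$ and $b$. As $Y_0$ is strongly connected, $a$ and $b$ were in the same block, a contradiction.

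So $F$ stays feasible. Blocks can only merge, and hence pieces can only grow. Every extra root therefore remains in a rich piece. ∎

### Step 4: restoring the invariants

Give colour $t+1$ to the arcs of the final branching $F$. For each block $C$, feasibility, tightness and Nash-Williams' theorem split $(D-F)[C]$ into $m-1$ spanning trees. Give these trees the colours $t+2,\dots,K$.

Merge each block into one new node. The remaining arcs form the new digraph $D'$. Put $M_{t+1}=R$, and let $M_i'$ be the set of blocks meeting $M_i$. We check the invariants with $m-1$ in place of $m$.

**(I1) and (I2).** The union of any $j\ge1$ blocks satisfies $f\ge m-1$, and each block is tight. So these blocks span at most $(m-1)(j-1)$ arcs of $D'$. A block $C$ with $x$ extra roots has new slack
$$u'(C)=m-1-\operatorname{out}(C)=u(C)-|R\cap C|-x\ge x\ge0,\tag{5}$$
by tightness and (4). This proves (I1). Two blocks violating (I2) would have a strongly connected tight union, contrary to maximality.

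**(I4).** Suppose a directed path in $D'$ contains two blocks meeting $M_i$. Since blocks are strongly connected, $D$ has a directed path of no greater weight between two nodes of $M_i$. That weight exceeds $9K$.

**(I3).** By (5),
$$u(C)-|R\cap C|=u'(C)+x\le2u'(C)\le2(m-1).$$
By Claim 1, all directed paths in $D[C]$ have weight at most $9K$. As $C$ is strongly connected, it contains at most one node of each of $M_1,\dots,M_{t+1}$. Thus $\sigma'(C)=\sigma(C)+|R\cap C|$. Summing (I3) over $C$ gives
$$w(C)\le3(u'(C)+\sigma'(C))+3x-2|C|.$$
It remains to show that $3x\le2|C|-2$. This follows from $|C|\ge\max\{1,2x\}$ unless $x=1$ and $|C|=2$. In that case $C$ is a single piece. It then spans one arc of $F$ and $m-1$ arcs of $D-F$, contradicting (I2) for $D$.

All invariants are restored. In particular, (1) applies to the new nodes, so every block has weight less than $3K$.

### Step 5: bounding the diameter

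Let $P$ be a directed path in $F$. In this step, nodes and the functions $u,\sigma$ are those of $D$.

Split $P$ into segments by removing its arcs between different blocks. All these arcs are direct. The last segment lies in a block, so it has weight less than $3K$.

Let $Q$ be any other segment, with last node $v$. Since Step 3 has terminated, the piece containing $Q$ is not rich. If $Q$ has at least two nodes, then $u(Q)\le1$, and (I3) gives $w(Q-v)\le1+3\sigma(Q)$. In all cases,
$$w(Q)\le2w(v)+3\sigma(Q).$$
Summing and applying Claim 3, we obtain
$$w(P)\le45K+3\sigma(P).\tag{6}$$

Consider two successive nodes of $M_i$ on $P$. By (I4) and (1), the subpath between them, with its last node omitted, has weight more than $6K$. These subpaths are disjoint, so $P$ contains at most $1+w(P)/(6K)$ nodes of $M_i$. Hence $\sigma(P)\le K+w(P)/6$. Substituting in (6) gives $w(P)\le96K$.

Colour $t+1$ consists of a spanning tree on each node, joined by the edges of the forest $F$. It is therefore a forest. Each of its paths projects to a path of $F$, which is a union of at most two directed paths. So each of its paths has at most $192K$ vertices. This proves Theorem 1. ∎

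For the upper bound in Theorem 2, divide the $k$ forests into $s$ groups of at most $\lceil k/s\rceil$ forests, and apply Theorem 1 to each group.

## 3. A forest and a forest of bounded diameter

A forest is *rooted at $X$* if each component contains exactly one vertex of $X$.

**Lemma 5.** Let $B$ be a tree on a vertex set $A$. Let $T$ be a forest on $A$, edge-disjoint from $B$ and rooted at $X$, and let $S\subseteq A$. One can choose a path in $B$ starting at each $s\in S$, and a set $Y\subseteq E(T)$, with the following properties. If $Z$ and $Q$ are the vertex set and edge set of the union of the paths, then:

1. $|Y|=|Q|\le|Z|$;
2. $B'=B-Q+Y$ is a tree on $A$;
3. $T'=T-Y+Q$ is a forest rooted at $X$, and the $T'$-path from any vertex of $Z$ to its root stays in $Z$.

*Proof.* Write $x(q)$ for the $T$-root of $q$. We first make exchanges with virtual edges $qx(q)$, and then replace these by edges of $T$.

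Maintain a tree $B^*$, initially $B$, and a set $U$, initially empty. For each $s\in S$ in turn, start a walk at $s$. While the current vertex $q$ is outside $X\cup U$, let $qq'$ be the first edge of the $B^*$-path from $q$ to $x(q)$. Replace this edge in $B^*$ by a virtual edge $qx(q)$, add $q$ to $U$, and move to $q'$. Each replacement keeps $B^*$ a tree.

All earlier virtual edges have both ends in $X\cup U$, so every traversed edge belongs to $B$. No edge is traversed twice, so each walk is a path in $B$. It ends in $X$ or at a vertex put into $U$ by an earlier walk.

Take these paths, directed forwards. Their edge set $Q$ consists of one outgoing arc at each vertex of $U$, and following these arcs leads to $X$. Also $U\subseteq Z\subseteq U\cup X$. It now suffices to find $Y\subseteq E(T)$ of size $|U|$ such that $B-Q+Y$ is a tree and $T-Y$ is rooted at $X\cup U$. We may assume $U\ne\emptyset$.

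Work over $\mathbb F_2$. Index coordinates by all but one of the $|U|+1$ components of $B-Q$. For a real or virtual edge $e$, let $j(e)$ have a 1 at each indexed component containing exactly one end of $e$. A set of $|U|$ edges completes $B-Q$ to a tree if and only if its vectors are linearly independent.

Let $J$ be the matrix with rows $j(e)$ for $e\in E(T)$. Let $M$ be the $U\times E(T)$ matrix whose row $q$ is the indicator of the $T$-path from $q$ to $x(q)$. Row $q$ of $MJ$ is $j(qx(q))$. Since $B^*$ is a tree, $MJ$ is nonsingular. By the Cauchy–Binet formula, there is a set $Y$ of $|U|$ edges for which both square submatrices $M_Y$ and $J_Y$ are nonsingular.

Since $J_Y$ is nonsingular, $B-Q+Y$ is a tree. Since $M_Y$ has no zero row, no vertex of $U$ is connected to $X$ in $T-Y$. Since $M_Y$ has no two equal rows, no two vertices of $U$ are connected in $T-Y$. Finally, $T-Y$ has $|X|+|U|$ components, so it is rooted at $X\cup U$. ∎

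We next colour arcs using labels that increase in one colour and decrease in the other, as in Itai and Rodeh's construction of two independent spanning trees [5]. The auxiliary digraph used below extends the center graph of [7].

For the induction we allow *loose* arcs, which have a tail but no head. An *instance* is a digraph in which every vertex has two outgoing arcs, a $B$-arc and a $T$-arc, such that:

- the non-loose $B$-arcs form a forest $B$;
- no cycle of $T$-arcs has all its vertices in one component of $B$;
- every loose $T$-arc has a prescribed sign, $+1$ or $-1$.

Each component of $B$ is thus directed towards a root whose $B$-arc is loose.

A *solution of length $L$* reorients some non-loose arcs and gives every arc a sign, respecting the prescribed signs. Every vertex must have one outgoing arc of each sign. Every directed walk whose arcs all have the same sign must have at most $L$ vertices, counted with repetition.

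A tree has *type $(h,p)$* if its vertices can be partitioned into at most $p$ subtrees, each with a designated *centre* within distance $h$ of all its vertices. The edges between these subtrees are called *links*.

**Proposition 6.** Put $b=4r+4$ and $N=b^{r+1}$, and let $0\le h\le r$. An instance in which every component of $B$ has type $(h,b^{r-h})$ has a solution of length $(4N)^{2(h+1)}-1$.

*Proof.* We use induction on $h$, interpreting $h=-1$ as the empty instance, which has a solution of length zero. Put $p=b^{r-h}$.

**Exchanging edges.** Let $A$ be a component of $B$. The $T$-arcs inside $A$ form a forest rooted at the set $X$ of vertices whose $T$-arc is loose or leaves $A$. Apply Lemma 5 with $S$ the set of centres, and write $Z_A$ for the resulting set $Z$.

Every vertex of $Z_A$ lies, within its subtree, on the path from the centre to an end of a link or to the last vertex of a chosen path. There are at most $3p$ such ends and last vertices. Therefore
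$$|Z_A|\le3p(h+1),\qquad p+|Z_A|\le bp\le N.$$

If $h=0$, then $Z_A$ is all of $A$. Otherwise, every component of $B'-Z_A$ has type $(h-1,bp)$. Indeed, removing the old links and the edges of $Y$ splits such a component into at most $p+|Z_A|$ subtrees. Each lies in an old subtree and avoids its centre, and we take its vertex nearest that centre as its new centre.

Direct $B'$ towards the old root of $A$, and $T'$ towards $X$. Do this in every component, and call the resulting arcs $B$-arcs and $T$-arcs again. We still have an instance, and its loose arcs are unchanged. Put $Z=\bigcup_A Z_A$.

**Assigning some signs.** Form an auxiliary digraph on the components of $B$, with an arc $A\to A'$ if a $T$-arc goes from $Z_A$ to $A'\ne A$. Its outdegrees are at most $N$, so its underlying graph is $2N$-degenerate. Choose a proper colouring $\lambda$ with values in $\{0,\dots,2N\}$, and give each vertex the value of its component. Then do the following.

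1. Give each $T$-arc $vv'$ with $\lambda(v)\ne\lambda(v')$ the sign of $\lambda(v')-\lambda(v)$.

2. For $z\in Z_A$, follow $T$-arcs from $z$ until reaching an arc that is loose or leaves $A$. Up to that arc, the path stays in $Z_A$. That arc already has a sign, which we call $c(z)$. Give the $T$-arc of $z$ the sign $c(z)$, and its $B$-arc the sign $-c(z)$.

3. Let $\pi(v)$ be the sum of $c(z)$ over all $z\in Z$ on the $B$-path from $v$ to its root, including both ends. Thus $|\pi(v)|\le N$. Give each still unsigned $T$-arc $vv'$ with $\pi(v)\ne\pi(v')$ the sign of $\pi(v')-\pi(v)$.

4. Give each still unsigned $T$-arc with head in $Z$ the sign $+1$.

**Applying induction.** Form an instance on the vertices outside $Z$, keeping their outgoing arcs. Treat as loose every $B$-arc with head in $Z$ and every signed $T$-arc, prescribing its sign in the latter case. By induction, this instance has a solution of length $(4N)^{2h}-1$.

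Restore the forgotten heads. Every vertex now has one outgoing arc of each sign. The ends of each non-loose arc of the smaller instance agree in both $\lambda$ and $\pi$, and reorientation does not affect this.

**Bounding walks.** Consider a directed walk of sign $+1$. The other sign is symmetric. The value of $\lambda$ never decreases, so the walk splits into at most $2N+1$ stretches of constant $\lambda$.

If a stretch reaches a vertex $z\in Z_A$ with $c(z)=+1$, it then follows $T$-arcs in $Z_A$. Within $N$ vertices it meets an arc that is loose or changes $\lambda$, and the stretch ends.

Before the first such vertex, $\pi$ never decreases. At a vertex $z\in Z$ with $c(z)=-1$, the walk takes the $B$-arc, which increases $\pi$ by one. At a vertex outside $Z$, it takes an arc that preserves $\pi$ or an arc signed in rule 3.

This part of the stretch therefore splits into at most $2N+1$ intervals of constant $\pi$. Each consists of a possibly empty walk in the smaller instance, followed by at most one vertex of $Z$. So the whole walk has at most
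$$(2N+1)\bigl((2N+1)(4N)^{2h}+N\bigr)\le12N^2(4N)^{2h}<(4N)^{2(h+1)}$$
vertices. ∎

**Proof of the upper bound in Theorem 3.** We may assume that the two forests are spanning and edge-disjoint, by removing common edges from the unrestricted forest $T$. Let $B$ be the forest of diameter at most $2r$. Its components have type $(r,1)$.

Root both forests, direct them towards their roots, and add a loose arc at each root. Prescribe the sign $+1$ on the loose $T$-arcs. Proposition 6 gives a solution of length less than
$$(4N)^{2(r+1)}\le(4r+4)^{2(r+1)(r+2)}.$$
Each sign class has outdegrees at most one and no directed cycle, so it is a forest. Each of its paths is a union of at most two directed paths, and the bound follows. ∎

**Proof of Corollary 4.** Mies and Moore [9] proved the following. For all positive integers $a,d$ there is a number $g(a,d)$ such that every graph with $\gamma(G)\le a+d/(d+a+1)$ decomposes into $a+1$ forests, one of which has at most $g(a,d)$ edges in each component.

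Suppose $\gamma(G)\le k-\varepsilon$. If $k=1$, then $G$ has no edges. Otherwise, apply their theorem with $a=k-1$ and $d=\lceil k/\varepsilon\rceil$. Then apply Theorem 3 a total of $k-1$ times, each time to an untreated forest and a forest whose diameter is already bounded. This proves C.

By Euler's formula, planar graphs of girth at least five have $\gamma\le5/3$, so D follows.

Finally, the dual of a 5-edge-connected planar graph has girth at least five. By [7, Lemma 3.3], a decomposition of the dual into two forests of diameter at most $d$ yields two edge-disjoint $d/(d+1)$-thin spanning trees in the original graph. ∎

## 4. Lower bounds

Given a decomposition into spanning forests, root every tree at a centre and direct it towards its root. The *depth vector* of a vertex lists its depths in the forests. If all diameters are at most $2q$, then all its entries lie in $\{0,\dots,q\}$.

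**The lower bound in Theorem 2.** Put $K=k+s$, $j=\lceil k/s\rceil$ and $n=kK+kj^K$. Start with a set $V_0$ of $n$ isolated vertices. For $0\le i<j$, form $V_{i+1}$ by adding, for each $k$-subset of $V_i$, $n$ new vertices joined to that subset. The graph is simple. Giving the $k$ backward edges of each vertex distinct colours shows that its arboricity is at most $k$.

Suppose it decomposes into $K$ forests of diameter at most $2j-2$. There are at most $j^K$ depth vectors, so some $k$ vertices of $V_0$ share a vector $x_0$.

Suppose $k$ vertices of $V_i$ share a vector $x_i$, where $i<j$. Together they have at most $kK$ outgoing arcs. Hence at least $kj^K$ of the $n$ vertices added for this subset direct all $k$ backward edges towards it. Some $k$ of these vertices share a vector $x_{i+1}$. The outgoing arcs at a vertex belong to distinct forests, so $x_{i+1}$ exceeds $x_i$ in all but at most $s$ coordinates.

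Since $js<K$, some coordinate increases in all $j$ steps. This is impossible, because all depths lie in $\{0,\dots,j-1\}$. ∎

**The lower bound in Theorem 3.** We build a countably infinite simple graph $H$ and show that one of its finite subgraphs is an example.

Start with infinitely many isolated vertices of *level* 0. Repeat the following operation countably many times. For each ordered pair $(a,a')$ of distinct existing vertices, where $a$ has level $j<r$, add infinitely many vertices of level $j+1$. Join each of them to $a$ by a $B$-edge and to $a'$ by a $T$-edge. Both $B$ and $T$ are forests, and $B$ has diameter at most $2r$.

Suppose every finite subgraph of $H$ decomposes into two forests of diameter at most $2^{r+1}-4$. By compactness, $H$ has an orientation, an edge colouring with colours 1 and 2, and a map $\phi:V(H)\to\{0,\dots,2^r-2\}^2$ such that:

- every vertex has at most one outgoing arc of each colour;
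- $\phi_c$ strictly decreases along each arc of colour $c$.

Let $\Phi_j$ be the set of vectors taken by infinitely many vertices of level $j$. List the coordinatewise maximal elements of $\bigcup_j\Phi_j$ as $p_1,\dots,p_n$, with first coordinates increasing and second coordinates decreasing. Then $n\le2^r-1$. For $x\in\bigcup_j\Phi_j$, the set $I(x)=\{i:p_i\ge x\}$ is nonempty.

Let $x\in\Phi_j$ with $j<r$, and let $i$ be a median element of $I(x)$. Choose a vertex $a$ of level $j$ with $\phi(a)=x$, and a different vertex $a'$ with $\phi(a')=p_i$. All but at most four of the vertices added for $(a,a')$ direct their edges towards both $a$ and $a'$, necessarily in different colours. Hence some $y\in\Phi_{j+1}$ exceeds $x$ in one coordinate and exceeds $p_i$ in the other.

If $y_1>x_1$ and $y_2>(p_i)_2$, then $I(y)\subseteq\{i'\in I(x):i'<i\}$. In the other case, $I(y)\subseteq\{i'\in I(x):i'>i\}$. Either way,
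$$1\le|I(y)|\le|I(x)|/2.$$
Starting from any $x\in\Phi_0$ and repeating $r$ times gives $n\ge2^r$, a contradiction. ∎

The optimal diameter in Theorem 3 therefore lies between $2^{\Omega(r)}$ and $2^{O(r^2\log r)}$. Its exact growth remains open, as does the optimal dependence on $k$ and $\varepsilon$ in Conjecture C, where our proof gives only a tower-type bound.

## References

1. N. Alon, C. McDiarmid and B. Reed, Star arboricity, *Combinatorica* 12 (1992), 375–380.
2. V. Chvátal and L. Lovász, Every directed graph has a semi-kernel, in *Hypergraph Seminar*, Lecture Notes in Mathematics 411, Springer, 1974, 175.
3. S. L. Hakimi, On the degrees of the vertices of a directed graph, *J. Franklin Inst.* 279 (1965), 290–308.
4. D. G. Harris, H.-H. Su and H. T. Vu, On the locality of Nash-Williams forest decomposition and star-forest decomposition, arXiv:2009.10761.
5. A. Itai and M. Rodeh, The multi-tree approach to reliability in distributed networks, *Inform. and Comput.* 79 (1988), 43–59.
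6. L. Lovász, On two minimax theorems in graph, *J. Combin. Theory Ser. B* 21 (1976), 96–103.
7. M. Merker and L. Postle, Bounded diameter arboricity, arXiv:1608.05352.
8. S. Mies and B. Moore, The Strong Nine Dragon Tree Conjecture is true for $d\le k+1$, arXiv:2208.06336.
9. S. Mies and B. Moore, An approximate version of the Strong Nine Dragon Tree Conjecture, arXiv:2406.05022.
10. C. St. J. A. Nash-Williams, Decomposition of finite graphs into forests, *J. London Math. Soc.* 39 (1964), 12.
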